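\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vac}{|0\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\xn}{X^{[n]}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title[Extremal invariants of Hilbert schemes by generic projection]
{Two point extremal Gromov-Witten invariants of Hilbert schemes by generic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply-connected projective surface $X$, J.~Li and W.-P.~Li
expressed the quantum first Chern class operator of the Hilbert scheme
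$\xn$ through Heisenberg operators. We give a short proof of their
formula, valid for every smooth projective surface. By a dimension
count, the two point extremal invariants are governed by classes of
codimension at most one on the powers of $X$. These classes commute
with \'etale pull-back, so generic projections reduce their computation
to $\PP^2$. Neither cosection localization nor wall-crossing is needed
for the reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective surface over $\CC$. The
Hilbert-Chow morphism $\pi\colon\xn\to X^{(n)}$ is a crepant resolution.
The curves it contracts are those of class $d\beta_n$ with $d>0$, where
$\beta_n$ is the class of the rational curve lying over a general cycle
$2x_1+x_2+\cdots+x_{n-1}$. The genus zero invariants in these classes,
\[
\langle A^1,\ldots,A^k\rangle_{0,k,d}
=\int_{[\fM_{0,k}(\xn,d\beta_n)]\virt}ev^*(A^1\times\cdots\times A^k),
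\qquad A^i\in H^*(\xn),
\]
are called extremal. Let $D=c_1(\cO^{[n]})$ be the first Chern class of
the tautological bundle, so that $D\cdot\beta_n=1$. Writing
$\langle\ ,\ \rangle$ for the Poincar\'e pairing, one defines the quantum
first Chern class operator $D\star$ by
\[
\langle D\star A,B\rangle=\langle D\cup A,B\rangle
+\sum_{d>0}\langle D,A,B\rangle_{0,3,d}\,q^d .
\]

\smallskip
This operator matters for two reasons. At $q=0$ it is Lehn's operator
\cite{Lehn}, on which the vertex algebraic description of the ring
$H^*(\xn)$ is built. At $q=-1$ it plays the same part in the proof by
Li and Qin \cite{LQ} of Ruan's crepant resolution conjecture for $\pi$.
Okounkov and Pandharipande \cite{OP} computed it for $\CC^2$ in
equivariant cohomology, and J.~Li and W.-P.~Li \cite{LL} then computed
it for all simply-connected projective surfaces.

\smallskip
The work in \cite{LL} lies in passing from the plane to a general
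surface. The localization of virtual cycles by a two-form, due to Kiem
and J.~Li \cite{KL}, is extended there to meromorphic forms. A general
position analysis of Nakajima cycles then isolates local contributions
from the zeros and poles of the form, and these are compared on a $K3$
surface. Later work has treated more general invariants. Cheong
\cite{Ch} dealt with three point invariants of toric surfaces, and Li and
Qin \cite{LQ} reduced simply-connected surfaces to that case, again with
cosection localization. Oberdieck and Pixton \cite{ObP} obtained the
formula for elliptic surfaces as a specialization of their results on
fiber classes. Recently Nesterov \cite{Ne} reduced the extremal
invariants of every projective surface, in all genera, to those of
$\CC^2$, by a wall-crossing between Hilbert schemes and
Fulton-MacPherson spaces.

\smallskip
In this paper the reduction is done with the excision sequence for Chow
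groups and Bertini's theorem. Here is an outline. The two point invariants
between Nakajima classes with $r$ and $s$ parts, $r\le s$, are integrals
of certain classes of codimension $1+r-s\le 1$ on $X^r$. These classes
commute with \'etale pull-back. So do their differences from the
predicted values, and we check that the differences vanish for $\PP^2$.
Now a general net in a sufficiently ample system $|H|$ maps $X$ to
$\PP^2$, and the map is \'etale away from one irreducible curve of class
$K_X+3H$. Each difference is therefore a combination of the pull-backs of
$K_X+3H$ to $X^r$. As it does not depend on $H$, it has to vanish.

\smallskip
To state the result, let $\fa_k$ be the Heisenberg operators, let
$\tau_k\colon X\to X^k$ be the diagonal, and put
\[
m_k(q)=\frac k2\,\frac{(-q)^k+1}{(-q)^k-1}-\frac12\,\frac{(-q)+1}{(-q)-1}.
\]

\begin{theorem}\label{main}
For every smooth connected projective surface $X$, the operator $D\star$
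equals
\[
M(q)=\sum_{k>0}m_k(q)\,\fa_{-k}\fa_k(\tau_{2*}K_X)
-\frac12\sum_{k,\ell>0}\bigl(\fa_{-k}\fa_{-\ell}\fa_{k+\ell}
+\fa_{-k-\ell}\fa_k\fa_\ell\bigr)(\tau_{3*}[X]).
\]
\end{theorem}

For simply-connected $X$ this is the main theorem of \cite{LL}. As in
that paper, we take as known Lehn's formula for the cup product with $D$
and the computation of \cite{OP} for $\CC^2$. Of the latter we need only
one eigenvector for each $n$. The other tools are foundational: the
Nakajima basis, virtual torus localization and the product formula. No
result of \cite{LL} is used.

\smallskip
Several of our steps have precedents. The dimension count is the one by
which de Cataldo and Migliorini \cite[\S5.1]{dCM} computed the Poincar\'e
pairing, carried out one dimension lower. The resulting bound
$|r-s|\le1$ appears in \cite{OP, LL}. Viewing two point invariants as a
correspondence on a fiber product is familiar from symplectic resolutions
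\cite{BMO}. The torus localization in Lemma \ref{onepart} follows
\cite[\S6]{LL}. Product formulas were applied to extremal invariants in
\cite{Ch, LQ}, and disconnected surfaces were used to factor universal
quantities in \cite{EGL}. The step that replaces cosection localization
is the use of generic projections in Proposition \ref{universal}.

\smallskip
Section two fixes notation. Section three constructs the classes on
$X^r$, and Section four shows that such classes are determined by their
values on $\PP^2$. Section five restates Theorem \ref{main} in these
terms. We treat $\PP^2$ in Section six and conclude in Section seven.

\section{Preliminaries on Hilbert schemes}

From now on a \emph{surface} is smooth and quasi-projective over $\CC$,
and it may be disconnected. Chow groups $\CH$ have rational coefficients.
We use the intersection theory of \cite{Fu}, and of \cite{Vi} for
Deligne-Mumford stacks. The projections of $X^r$ are denoted by $p_i$.

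\subsection{The cohomology of the Hilbert scheme}

For a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$ of $n$, we regard
$X^r$ as a scheme over $X^{(n)}$ through $x\mapsto\sum\lambda_ix_i$. The
reduced fiber product
\[
W_\lambda=\Bigl\{(x,\xi)\in X^r\times\xn\ \Big|\ \pi(\xi)=\sum\lambda_ix_i\Bigr\}
\]
has pure dimension $n+r$ \cite[\S2]{dCM}. When $X$ is projective, the
correspondence $[W_\lambda]$ defines a linear map
\[
A_\lambda\colon H^*(X^r)\longrightarrow H^*(\xn).
\]

For projective $X$, Grojnowski \cite{Gro} and Nakajima \cite{Na}
constructed operators $\fa_k(u)$, $u\in H^*(X)$, on
$\bigoplus_nH^*(\xn)$, with supercommutators
\begin{equation}\label{heis}
[\fa_k(u),\fa_\ell(v)]=-k\,\delta_{k+\ell,0}\int_Xuv .
\end{equation}
A product $\fa_{k_1}\cdots\fa_{k_r}$ is evaluated on a class of $X^r$ by
means of the K\"unneth decomposition. The vacuum
$\vac=1\in H^0(X^{[0]})$ is killed by $\fa_k(u)$ for $k>0$, and the
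classes
\begin{equation}\label{basis}
A_\lambda(u_1\times\cdots\times u_r)
=\fa_{-\lambda_1}(u_1)\cdots\fa_{-\lambda_r}(u_r)\vac
\end{equation}
span $H^*(\xn)$. (The equality holds because the composite of Nakajima's
correspondences is an $(n+r)$-cycle on $W_\lambda$, of multiplicity one
where the $x_i$ are distinct; see \cite[\S2]{NOY}.)

Let $\mu=(\mu_1,\ldots,\mu_s)$ be a second partition of $n$. Denote by
$\Phi=\Phi(\lambda,\mu)$ the set of maps
$\phi\colon\{1,\ldots,s\}\to\{1,\ldots,r\}$ such that
$\lambda_i=\sum_{\phi(j)=i}\mu_j$ for all $i$. Each $\phi\in\Phi$ gives
a morphism
\[
\Delta_\phi\colon X^r\to X^s,\qquad x\mapsto(x_{\phi(1)},\ldots,x_{\phi(s)}).
\]
With $\epsilon_\lambda=(-1)^{n-r}\prod\lambda_i$, the Poincar\'e pairing
is given by \cite[\S5.1]{dCM}
\begin{equation}\label{pairing}
\langle A_\lambda(\alpha),A_\mu(\gamma)\rangle
=\delta_{r,s}\,\epsilon_\lambda\sum_{\phi\in\Phi}
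\int_{X^r}\alpha\cdot\Delta_\phi^*\gamma .
\end{equation}
These facts are usually stated for connected $X$. If $X=\coprod X_i$,
then $\xn$ is the disjoint union of the products $\prod X_i^{[n_i]}$ with
$\sum n_i=n$. The variety $W_\lambda$ decomposes accordingly, and the
same facts follow from the K\"unneth formula.

\subsection{Extremal stable maps}

Fix $d>0$. For any surface $X$, let $\fM(X)$ be the stack of two-pointed
genus zero stable maps to $\xn$ that are contracted by $\pi$ and have
degree $d$ against $D$. For connected projective $X$ this is
$\fM_{0,2}(\xn,d\beta_n)$.

By the rigidity lemma, the composite of $\pi$ with a family of such maps
factors through the base of the family. This gives a morphism
$\fM(X)\to X^{(n)}$. It is proper, since it is the restriction to
$X^{(n)}$ of the same morphism for a smooth projective compactification
of $X$. As $\pi$ is crepant, the virtual class $[\fM(X)]\virt$ of
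\cite{Be1, BF1} has dimension $2n-1$.

For projective $X$, define an operator $Q_d$ on $H^*(\xn)$ by
$\langle Q_dA,B\rangle=\langle A,B\rangle_{0,2,d}$, the integral being
taken over $[\fM(X)]\virt$. The divisor axiom gives
\begin{equation}\label{divisor}
D\star A=D\cup A+\sum_{d>0}d\,q^d\,Q_dA .
\end{equation}

\section{The reduction to powers of the surface}

In this section $\lambda$ and $\mu$ are partitions of $n$ with lengths
$r\le s$. We prove an analogue of \eqref{pairing} for the two point
invariants. Chow groups of negative codimension are zero.

\begin{proposition}\label{reduction}
For every surface $X$ there are classes
$C_\phi(X)\in\CH^{1+r-s}(X^r)$, $\phi\in\Phi$, with the following
properties.
\begin{enumerate}
\item[(i)] If $X$ is projective, then
\[
\langle A_\lambda(\alpha),A_\mu(\gamma)\rangle_{0,2,d}
=\sum_{\phi\in\Phi}\int_{X^r}C_\phi(X)\cdot\alpha\cdot\Delta_\phi^*\gamma .
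\]
\item[(ii)] If $f\colon X\to X'$ is \'etale, then
$C_\phi(X)=(f^r)^*C_\phi(X')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
Y=\Bigl\{(x,y)\in X^r\times X^s\ \Big|\ \sum\lambda_ix_i=\sum\mu_jy_j\Bigr\}.
\]
Both $\fM(X)$ and $W_\lambda\times W_\mu$ map to the smooth $4n$-fold
$\xn\times\xn$. The refined intersection of $[\fM(X)]\virt$ with
$[W_\lambda\times W_\mu]$ is a class on their fiber product, of dimension
\[
(2n-1)+(n+r)+(n+s)-4n=r+s-1 .
\]
The two marked points have the same image in $X^{(n)}$. Hence, up to
nilpotents, this fiber product is $\fM(X)\times_{X^{(n)}}Y$, which is
proper over $Y$. Pushing forward, we obtain
$\Gamma(X)\in\CH_{r+s-1}(Y)$. For projective $X$ the projection formula
gives
\begin{equation}\label{gamma}
\langle A_\lambda(\alpha),A_\mu(\gamma)\rangle_{0,2,d}
=\int_{\Gamma(X)}\alpha\times\gamma .
\end{equation}

Let $X^r_\circ\subset X^r$ be the locus where the $x_i$ are distinct.
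Over $X^r_\circ$, each $y_j$ equals exactly one $x_i$, so there $Y$ is
the disjoint union of the graphs of the $\Delta_\phi$, $\phi\in\Phi$. The
complement of $X^r_\circ$ has dimension at most $2r-2$. So has the part
of $Y$ above it, because $Y\to X^r$ has finite fibers. Since
$2r-2<r+s-1$, excision gives
\[
\CH_{r+s-1}(Y)\cong\bigoplus_{\phi\in\Phi}\CH_{r+s-1}(X^r_\circ)
\cong\bigoplus_{\phi\in\Phi}\CH^{1+r-s}(X^r).
\]
We define the $C_\phi(X)$ to be the components of $\Gamma(X)$. Thus
$\Gamma(X)=\sum_\phi(\mathrm{id},\Delta_\phi)_*C_\phi(X)$, and
\eqref{gamma} becomes (i).

\smallskip
For (ii), let $U\subset X^{(n)}$ consist of the cycles on whose support
$f$ is injective. It is open, because $f$ is unramified and so
$\{(x_1,x_2)\mid x_1\ne x_2,\ f(x_1)=f(x_2)\}$ is closed in $X^2$. Let
$g\colon U\to X'^{(n)}$ be the push-forward of cycles. The map $f$ embeds
every subscheme $\xi\in\pi^{-1}(U)$ in $X'$, and so induces a morphism
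$\pi^{-1}(U)\to X'^{[n]}$ which preserves the tautological bundle
(compare \cite[\S4]{BF2}). Moreover, $f$ maps a small analytic
neighborhood of the support of any cycle in $U$ biholomorphically onto an
open subset of $X'$. It follows that $g$ is \'etale, and that the parts
of $\xn$, $W_\lambda$, $W_\mu$ and $Y$ lying over $U$ are the base
changes along $g$ of the corresponding schemes for $X'$.

The same is then true of $\fM(X)$. Indeed, a family over a base $S$ of
contracted stable maps to $U\times_{X'^{(n)}}X'^{[n]}$ amounts to a
family of contracted stable maps to $X'^{[n]}$, together with a lift of
$S\to X'^{(n)}$ to $U$. The resulting \'etale morphism
$\fM(X)|_U\to\fM(X')$ identifies the obstruction theories relative to the
stack of prestable curves, because $\pi^{-1}(U)\to X'^{[n]}$ is \'etale.
It therefore pulls back the virtual class to the virtual class.

Refined intersections and proper push-forwards commute with flat base
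change. Hence $\Gamma(X)|_U$ is the pull-back of $\Gamma(X')$.
Restricting to the graph of $\Delta_\phi$, we obtain (ii) on the open
subset of $X^r$ where $f(x_1),\ldots,f(x_r)$ are distinct. Its complement
has codimension at least two, as $f$ has finite fibers. The classes have
codimension at most one, so (ii) holds on all of $X^r$.
\end{proof}

\section{Universality in codimension at most one}

This section concerns only surfaces. We first recall a classical fact on
generic projections.

\begin{lemma}\label{projection}
Let $X$ be a connected projective surface, and let $H$ be a very ample
divisor such that $K_X+3H$ is ample. Then there are an irreducible curve
$R\in|K_X+3H|$ and an \'etale morphism $X\setminus R\to\PP^2$.
\end{lemma}

\begin{proof}
The bundle $J$ of first order jets of $\cO(H)$ is an extension of
$\cO(H)$ by $\Omega^1_X(H)$. It has rank three and determinant
$\cO(K_X+3H)$. Since $H$ is very ample, $J$ is generated by the jets
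$j\sigma$ of global sections $\sigma$ of $\cO(H)$. Choose three general
sections $\sigma_0,\sigma_1,\sigma_2$, and let $R$ be the zero scheme of
$j\sigma_0\wedge j\sigma_1\wedge j\sigma_2$.

In the space of $3\times3$ matrices, the hypersurface $\det=0$ is smooth
away from the matrices of rank at most one, and these have codimension
$4>\dim X$. By generic smoothness, $R$ is therefore a smooth curve. It is
ample, hence connected, hence irreducible.

At a point outside $R$ the three jets span $J$, so one of the sections,
say $\sigma_0$, does not vanish there. Near this point
\[
j\sigma_0\wedge j\sigma_1\wedge j\sigma_2
=\sigma_0^3\,d(\sigma_1/\sigma_0)\wedge d(\sigma_2/\sigma_0).
\]
Thus $[\sigma_0:\sigma_1:\sigma_2]$ is defined and \'etale on
$X\setminus R$.
\end{proof}

\begin{proposition}\label{universal}
Fix $r\ge1$ and $c\le1$. Suppose that a class $E(X)\in\CH^c(X^r)$ is
given for every surface $X$, and that $E(X)=(f^r)^*E(X')$ for every
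\'etale morphism $f\colon X\to X'$. If $E(\PP^2)=0$, then $E(X)=0$ for
every connected projective surface $X$.
\end{proposition}

\begin{proof}
Take $H$ and $R$ as in Lemma \ref{projection}. The surface $X\setminus R$
is \'etale over both $X$ and $\PP^2$, so $E(X)$ restricts to zero on
$(X\setminus R)^r$. This settles the case $c\le0$.

Let $c=1$. The complement of $(X\setminus R)^r$ is the union of the
irreducible divisors $p_i^{-1}(R)$. By excision,
\begin{equation}\label{span}
E(X)=\sum_{i=1}^ra_i\,p_i^*(K_X+3H)\qquad\text{for some }a_i\in\QQ .
\end{equation}
Assume first that $X$ has Picard number at least two. Taking large
multiples of two independent ample classes, we find two divisors $H,H'$
as in Lemma \ref{projection} such that $K_X+3H$ and $K_X+3H'$ are
linearly independent. Write \eqref{span} for both, and restrict to a
slice $\{x_1\}\times\cdots\times X\times\cdots\times\{x_r\}$ with $X$ in
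the $i$-th place. This gives $a_i(K_X+3H)=a_i'(K_X+3H')$. Hence all $a_i$
vanish, and $E(X)=0$.

In general, apply this to the blow-up of $X$ at a point $x$. It contains
$X\setminus\{x\}$ as an open subset, so $E(X)$ restricts to zero on
$(X\setminus\{x\})^r$. The complement of this set in $X^r$ has
codimension two, and therefore $E(X)=0$.
\end{proof}

\section{The operator $M(q)$}

Lehn's theorem \cite{Lehn} states that $D\cup A=M(0)A$ for every smooth
connected projective surface; see \cite[Theorem 2.1]{LQ} for the formula
with our sign conventions. It remains to compare the terms of positive
degree in $q$. Define rational numbers $b_{k,d}$ by
\begin{equation}\label{b}
\sum_{d>0}d\,b_{k,d}\,q^d=-k\bigl(m_k(q)-m_k(0)\bigr).
\end{equation}
Explicitly, $b_{k,d}=(-1)^dk(k-1)/d$ if $k$ divides $d$, and
$b_{k,d}=(-1)^{d+1}k/d$ otherwise. For any surface $X$, put
\[
\kappa_{\lambda,d}=\sum_{i=1}^rb_{\lambda_i,d}\,p_i^*K_X\in\CH^1(X^r).
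\]

By \eqref{heis}, for $k,\ell>0$ we have
\[
[\fa_{-k}\fa_k(\tau_{2*}K_X),\fa_{-\ell}(u)]
=-k\,\delta_{k,\ell}\,\fa_{-k}(K_Xu).
\]
Together with \eqref{basis} and \eqref{b}, this gives
\[
\bigl(M(q)-M(0)\bigr)A_\lambda(\alpha)
=\sum_{d>0}d\,q^d\,A_\lambda(\kappa_{\lambda,d}\,\alpha).
\]
In view of \eqref{divisor}, Theorem \ref{main} is thus equivalent to the
identities
\begin{equation}\label{goal}
Q_dA_\lambda(\alpha)=A_\lambda(\kappa_{\lambda,d}\,\alpha)
\end{equation}
for all $d>0$, all $\lambda$ and all $\alpha\in H^*(X^r)$.

To measure the failure of \eqref{goal}, let $r\le s$ and
$\phi\in\Phi(\lambda,\mu)$, and set
\[
E_\phi(X)=
\begin{cases}
C_\phi(X)-\epsilon_\lambda\,\kappa_{\lambda,d}&\text{if }r=s,\\
C_\phi(X)&\text{if }r<s.
\end{cases}
\]
This class lies in $\CH^{1+r-s}(X^r)$. It commutes with \'etale
pull-back, since $C_\phi(X)$ and $K_X$ do. For projective $X$,
Proposition \ref{reduction}(i) and \eqref{pairing} give
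\begin{equation}\label{defect}
\bigl\langle Q_dA_\lambda(\alpha)-A_\lambda(\kappa_{\lambda,d}\,\alpha),\,
A_\mu(\gamma)\bigr\rangle
=\sum_{\phi\in\Phi}\int_{X^r}E_\phi(X)\cdot\alpha\cdot\Delta_\phi^*\gamma .
\end{equation}

\section{The projective plane}

We now show that $E_\phi(\PP^2)=0$. Let $T=(\CC^*)^2$ act on $\CC^2$ with
tangent weights $t_1,t_2$. The equivariant pairing and invariants of
$(\CC^2)^{[k]}$ are defined as sums of residues over the fixed loci. By
\cite[Theorem 1]{OP}, the difference between quantum and classical
multiplication by $D$ has each Nakajima class $A_\lambda(1)$ as an
eigenvector, with eigenvalue
$(t_1+t_2)\sum_i\lambda_i\bigl(m_{\lambda_i}(q)-m_{\lambda_i}(0)\bigr)$.
We use only the case $\lambda=(k)$. By \eqref{b} it reads
\begin{equation}\label{OP}
\langle A_{(k)}(1),B\rangle_{0,2,d}
=-(t_1+t_2)\,b_{k,d}\,\langle A_{(k)}(1),B\rangle,
\qquad B\in H_T^*\bigl((\CC^2)^{[k]}\bigr).
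\end{equation}

\begin{lemma}\label{onepart}
The identity \eqref{goal} holds for $X=\PP^2$ and $\lambda=(k)$.
\end{lemma}

\begin{proof}
All cohomology classes of $X=\PP^2$ and of $X^{[k]}$ have $T$-equivariant
lifts. So it suffices to prove
\begin{equation}\label{equivariant}
\langle A_{(k)}(u),B\rangle_{0,2,d}=b_{k,d}\,\langle A_{(k)}(K_Xu),B\rangle
\end{equation}
for equivariant classes $u$ and $B$. Both sides are
$H_T^*(\mathrm{pt})$-linear in $u$. By the localization theorem we may
take $u=[p]$, the class of a fixed point. Let $\CC^2\subset X$ be the
invariant chart centered at $p$, and let $t_1,t_2$ be its tangent
weights. Then $K_X[p]=-(t_1+t_2)[p]$.

Compute both sides of \eqref{equivariant} by localization, using
\cite{GP} on the left. Every connected fixed locus lies over one of the
finitely many fixed points of $X^{(k)}$. The class $A_{(k)}([p])$
vanishes outside $\pi^{-1}(kp)$, so only the loci over $kp$ contribute.
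Both sides may therefore be computed on the open subset $(\CC^2)^{[k]}$.
There $A_{(k)}([p])=t_1t_2A_{(k)}(1)$, and \eqref{equivariant} is
$t_1t_2$ times \eqref{OP}.
\end{proof}

To pass to partitions with several parts we use Behrend's product formula
\cite{Be2}, in the following case. For a product of smooth projective
varieties without odd cohomology, a genus zero three point invariant with
decomposable insertions is the product of the corresponding three point
invariants of the factors.

\begin{proposition}\label{plane}
We have $E_\phi(\PP^2)=0$ whenever $r\le s$ and
$\phi\in\Phi(\lambda,\mu)$.
\end{proposition}

\begin{proof}
Let $X=P_1\sqcup\cdots\sqcup P_r$ be a union of $r$ copies of $\PP^2$,
and let $P=P_1\times\cdots\times P_r$, a connected component of $X^r$.
The obvious \'etale map $X\to\PP^2$ identifies $E_\phi(X)|_P$ with
$E_\phi(\PP^2)$.

Take $\alpha=u_1\times\cdots\times u_r$ with $u_i\in H^*(P_i)$, extended
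by zero outside $P$. Then $A_\lambda(\alpha)$ is the class
$A_{(\lambda_1)}(u_1)\times\cdots\times A_{(\lambda_r)}(u_r)$ on the
component $\prod P_i^{[\lambda_i]}$ of $\xn$. On this component
$D=\sum D_i$, where $D_i$ is pulled back from the $i$-th factor. Apply
the product formula to a three point invariant with insertion $D_i$.
Every factor other than the $i$-th receives the insertion $1$, so it
contributes only in degree zero, and there it gives its Poincar\'e
pairing. By the divisor axiom, we get on this component
\[
Q_d=\sum_{i=1}^r1\otimes\cdots\otimes Q_d\otimes\cdots\otimes1,
\]
with $Q_d$ in the $i$-th place of the $i$-th term. Lemma \ref{onepart}
now shows that
$Q_dA_\lambda(\alpha)=A_\lambda(\kappa_{\lambda,d}\,\alpha)$.

Let $\gamma\in H^0(X^s)$ be $1$ on $\prod_jP_{\phi(j)}$ and $0$
elsewhere. For $\psi\in\Phi$, the restriction of $\Delta_\psi^*\gamma$ to
$P$ is $1$ if $\psi=\phi$, and $0$ otherwise. So \eqref{defect} reduces
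to
\[
\int_PE_\phi(X)\cdot\alpha=0 .
\]
The classes $\alpha$ span $H^*(P)$, and the Chow ring of
$P\cong(\PP^2)^r$ injects into its cohomology. Hence $E_\phi(X)|_P=0$.
\end{proof}

\section{General surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be connected and projective, and let $d>0$. By Propositions
\ref{universal} and \ref{plane}, all the classes $E_\phi(X)$ vanish. Thus
\eqref{defect} gives
\begin{equation}\label{final}
\langle A_\lambda(\alpha),A_\mu(\gamma)\rangle_{0,2,d}
=\langle A_\lambda(\kappa_{\lambda,d}\,\alpha),A_\mu(\gamma)\rangle
\end{equation}
for $r\le s$. By \eqref{pairing}, the right side is zero whenever
$r\ne s$. So the left side vanishes for $r<s$, and then also for $r>s$,
by exchanging the two marked points. Therefore \eqref{final} holds for
all $\lambda$ and $\mu$. Since the classes $A_\mu(\gamma)$ span
$H^*(\xn)$, we obtain \eqref{goal}, and with it the theorem.
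\end{proof}

\begin{remark}
Formulas \eqref{final} and \eqref{pairing} evaluate all two point
extremal invariants. For instance, for $u\in H^2(X)$ they give
$\langle A_{(2)}(u),A_{(2)}(1)\rangle_{0,2,1}=-4\int_XK_Xu$. The sign can
be checked directly. The unpointed curves of class $\beta_2$ are
parametrized by $X$, their obstruction bundle is $\cO(-K_X)$, and the
exceptional divisor has degree $-2$ on each of them.
\end{remark}

\begin{remark}
For $-q=e^z$ one has
$m_k=\frac k2\coth\frac{kz}2-\frac12\coth\frac z2=O(z)$. Hence $M(q)$ is
regular at $q=-1$, and only its cubic part survives there. This is the
form in which the theorem is applied to Ruan's conjecture in
\cite{LL, LQ}.
\end{remark}

\begin{thebibliography}{Lehn}

\bibitem[Be1]{Be1} K. Behrend, \emph{Gromov-Witten invariants in
algebraic geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[Be2]{Be2} K. Behrend, \emph{The product formula for
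Gromov-Witten invariants}, J. Algebraic Geom. 8 (1999), 529--541.

\bibitem[BF1]{BF1} K. Behrend, B. Fantechi, \emph{The intrinsic normal
cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[BF2]{BF2} K. Behrend, B. Fantechi, \emph{Symmetric obstruction
theories and Hilbert schemes of points on threefolds}, Algebra Number
Theory 2 (2008), 313--345.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum
cohomology of the Springer resolution}, Adv. Math. 227 (2011), 421--458.

\bibitem[Ch]{Ch} W. K. Cheong, \emph{Strengthening the cohomological
crepant resolution conjecture for Hilbert-Chow morphisms}, Math. Ann. 356
(2013), 45--72.

\bibitem[dCM]{dCM} M. A. de Cataldo, L. Migliorini, \emph{The Chow groups
and the motive of the Hilbert scheme of points on a surface}, J. Algebra
251 (2002), 824--848.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the
cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom.
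10 (2001), 81--100.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of
virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[Gro]{Gro} I. Grojnowski, \emph{Instantons and affine algebras I:
the Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996),
275--291.

\bibitem[KL]{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by
cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.

\bibitem[Lehn]{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves
on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999),
157--207.

\bibitem[LL]{LL} J. Li, W.-P. Li, \emph{Two point extremal Gromov-Witten
invariants of Hilbert schemes of points on surfaces}, Math. Ann. 349
(2011), 839--869; arXiv:math/0703717.

\bibitem[LQ]{LQ} W.-P. Li, Z. Qin, \emph{The cohomological crepant
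resolution conjecture for the Hilbert-Chow morphisms}, J. Differential
Geom. 104 (2016), 499--557; arXiv:1201.3094.

\bibitem[Na]{Na} H. Nakajima, \emph{Heisenberg algebra and Hilbert
schemes of points on projective surfaces}, Ann. of Math. 145 (1997),
379--388.

\bibitem[NOY]{NOY} A. Negu\c{t}, G. Oberdieck, Q. Yin, \emph{Motivic
decompositions for the Hilbert scheme of points of a K3 surface},
J. Reine Angew. Math. 778 (2021), 65--95.

\bibitem[Ne]{Ne} D. Nesterov, \emph{On the Hilbert-Chow crepant
resolution conjecture}, arXiv:2601.03036.

\bibitem[ObP]{ObP} G. Oberdieck, A. Pixton, \emph{Quantum cohomology of
the Hilbert scheme of points on an elliptic surface}, arXiv:2312.13188.

\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, \emph{Quantum cohomology
of the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010),
523--557.

\bibitem[Vi]{Vi} A. Vistoli, \emph{Intersection theory on algebraic
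stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
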